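\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}

\title{Simultaneous hollowization of random symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A square matrix is called hollow if all its diagonal elements are zero. Every real symmetric matrix with zero trace can be made hollow by an orthogonal change of basis, but two such matrices need not have a common basis of this kind. The known counterexamples are very special, and the number of typical matrices that can be made hollow at the same time has remained unknown. In this paper we determine this number asymptotically. For $K$ independent Gaussian symmetric $p\times p$ matrices with zero trace, a common basis exists with probability tending to one if $K\le (p-p^{11/12})/2$, and with probability zero if $K>p/2$. For Hermitian matrices the threshold is at $K=p$. The proof combines a second moment bound for a planted model with Gaussian concentration and a Newton iteration on the group. As an example we find the number of random orthogonal quantum states that can be identified by two consecutive local projective measurements, when the second system is large.

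Keywords: Hollow matrix; Joint diagonalization; Random quadratic equations; Second moment method; Sharp threshold
\end{abstract}

\section{Introduction}

Let $A_1,\dots,A_K$ be real symmetric $p\times p$ matrices with zero trace. In simultaneous hollowization one looks for an orthogonal matrix $U=(u_1,\dots,u_p)$ such that
\begin{equation}\label{hollow}
u_j'A_ku_j=0,\qquad j=1,\dots,p,\quad k=1,\dots,K.
\end{equation}
The condition on the traces is clearly necessary. For general matrices, the same question asks for a basis in which every matrix has a constant diagonal. The problem is the opposite of joint diagonalization, where the sum of squares of the quantities in (\ref{hollow}) is maximized; see \citet{BBM}, \citet{CS} and \citet{SOBI}.

For a single real or complex matrix a solution always exists \citep{Fillmore}. The complex version covers two Hermitian matrices, and \citet{WSHV} used it to show that any two orthogonal pure quantum states can be distinguished by local measurements. The closest earlier work is that of \citet{DF}, who were motivated by the stabilization of linear systems by noise. They proved that two real matrices with zero trace can be transformed so that the first is hollow and the second has at most two nonzero diagonal elements. They gave a similar result for three Hermitian matrices, and showed that the exceptional elements cannot in general be removed.

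These results concern all matrices, and they cannot be extended to larger $K$. Take
\[
A_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\oplus 0
\qquad\mbox{and}\qquad
A_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus 0 .
\]
Then $u'A_1u=u'A_2u=0$ forces the first two coordinates of $u$ to vanish, so that (\ref{hollow}) has no solution for any $p$. The three Pauli matrices give a complex example. In both cases the matrices have rank two, and the examples say little about typical matrices. There are $K(p-1)$ independent equations in (\ref{hollow}) and $p(p-1)/2$ unknowns, which suggests that $K$ could be as large as $p/2$. As the equations are real, this count does not by itself give any solutions.

Much is known about the corresponding problem for a single vector. \citet{Subag} showed that large Gaussian polynomial systems on the sphere have real solutions up to the dimension count, and algorithms were studied by \citet{MS}. One may try to build a basis by finding one vector at a time in the orthogonal complement of the earlier ones, as \citet{DF} do. The last steps then pose $K$ equations on spheres of dimension less than $K$. For large $K$ it is therefore natural to look for all vectors at once.

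We prove that the dimension count gives the correct threshold for Gaussian matrices, up to a term of lower order. To our knowledge no sharp threshold for this problem has been available. We plant an approximate solution and show that the resulting distribution is close to the original one. The use of a second moment bound together with concentration goes back to \citet{Frieze}, and for planted models see \citet{AC}. The main new step is a lower bound for a determinant built from the squared elements of an orthogonal matrix. The bound factorizes over the columns, so that an inequality of \citet{BCLM} can be applied.

Section~\ref{model} describes the model. In Section~\ref{equations} we linearize the equations and define regular solutions. The main results are stated in Section~\ref{results}, and Section~\ref{example} applies them to quantum state discrimination. Some open questions are listed in Section~\ref{conclusion}. The proofs of the lemmas and theorems are collected in the appendix.

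\section{Gaussian matrix model}\label{model}

We treat the real case, $\beta=1$, and the complex case, $\beta=2$, together. Write $A^*$ for the conjugate transpose, $\|A\|$ for the Frobenius norm and $\|A\|_\op$ for the operator norm. The group $\mathbb G$ is $SO(p)$ for $\beta=1$ and $U(p)$ for $\beta=2$. Changing the sign of a column does not affect (\ref{hollow}), so that nothing is lost by using $SO(p)$.

Let $\cH$ be the real vector space of self-adjoint $p\times p$ matrices with zero trace, with the inner product $\tr(AB)$. It is the orthogonal sum of the space $\cD$ of its diagonal matrices and the space of its hollow matrices. Their dimensions are
\[
m=p-1\qquad\mbox{and}\qquad q=\beta p(p-1)/2,
\]
respectively. For a tuple $A=(A_1,\dots,A_K)\in\cH^K$ we write $\|A\|^2=\sum_k\|A_k\|^2$ and $U^*AU=(U^*A_1U,\dots,U^*A_KU)$. We assume that
\begin{itemize}
\item[(A1)] $A_1,\dots,A_K$ are independent standard Gaussian vectors in $\cH$.
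\end{itemize}
Up to scale, the $A_k$ are then GOE or GUE matrices from which the trace has been removed. The distribution of $A$ is denoted by $\gamma$. The existence results need the further assumption
\begin{itemize}
\item[(A2)] $1\le K\le(1-\epsilon)\beta p/2$, where $\epsilon=p^{-1/12}$.
\end{itemize}
The letters $c$ and $C$ stand for positive absolute constants, which may change from line to line. The phrase ``for large $p$'' means that $p$ exceeds an absolute constant.

\section{Hollowizing matrices}\label{equations}

\subsection{Equations and their linearization}

For $U\in\mathbb G$, write
\[
f_A(U)=\big(\diag(U^*A_1U),\dots,\diag(U^*A_KU)\big)\in\cD^K .
\]
Thus $\|f_A(U)\|^2$ is the usual joint diagonalization criterion. Let $\mathcal S$ be the $q$-dimensional space of skew-adjoint matrices with zero diagonal. The derivative of $\Omega\mapsto f_A(e^\Omega)$ at zero is the linear map
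\[
J_A:\mathcal S\to\cD^K,\qquad J_A\Omega=\big(\diag(A_k\Omega-\Omega A_k)\big)_{k=1}^K .
\]
Its adjoint is
\[
J_A^*(D_1,\dots,D_K)=\sum_{k=1}^K(A_kD_k-D_kA_k).
\]
The elements of $D_1,\dots,D_K$ are the Lagrange multipliers of the constraints (\ref{hollow}). We put
\[
s(A)=\min\{\|J_A^*D\|:\ D\in\cD^K,\ \|D\|=1\}.
\]
Notice that $s(A)$ depends only on the off-diagonal elements of the $A_k$, and that $s(A)>0$ exactly when $J_A$ is onto.

\begin{definition}
A matrix $U\in\mathbb G$ is a hollowizing matrix for $A$ if $f_A(U)=0$. It is regular if, in addition, $s(U^*AU)>0$.
\end{definition}

By compactness of $\mathbb G$, the tuples having a hollowizing matrix form a closed set. By the implicit function theorem, those having a regular one form an open set.

\subsection{From approximate to exact solutions}

The nonlinear part of $f_A$ is controlled by the norm
\[
\|A\|_\vee=\sup_{\|u\|=\|v\|=1}\Big(\sum_{k=1}^K({\rm Re}\,u^*A_kv)^2\Big)^{1/2}.
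\]
This norm is invariant under $A\mapsto U^*AU$, and $\|A\|_\vee\le\|A\|$. The following lemma is a version of the Newton--Kantorovich theorem.

\begin{lemma}\label{newton}
Suppose that, for some $U\in\mathbb G$, we have $s(U^*AU)\ge s>0$ and $\|f_A(U)\|\le s^2/(16\|A\|_\vee)$. Then $A$ has a regular hollowizing matrix.
\end{lemma}

In a fixed basis, the Gaussian model is well conditioned up to the dimension count.

\begin{lemma}\label{jacobian}
Under (A1) and (A2), and for large $p$,
\[
P\big(s(A)\ge\epsilon\sqrt p/4\big)\ge1-\exp(-\sqrt p).
\]
\end{lemma}

\section{Asymptotic results}\label{results}

\subsection{The threshold}

Our main result is the following.

\begin{theorem}\label{main}
Assume (A1), and let $p\ge2$.
\begin{itemize}
\item[(i)] If $1\le K\le\frac\beta2(p-p^{11/12})$ and $p$ is large, then $A$ has a regular hollowizing matrix with probability at least $1-\exp(-cp^{2/3})$.
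\item[(ii)] If $K>\beta p/2$, then almost surely $A$ has no hollowizing matrix.
\item[(iii)] For every $\delta>0$ there are $c_\delta>0$ and $p_\delta$ such that, if $K\ge(1+\delta)\beta p/2$ and $p\ge p_\delta$, then
\[
P\Big(\min_{U\in\mathbb G}\|f_A(U)\|^2\ge c_\delta K(p-1)\Big)\ge1-2e^{-p}.
\]
\end{itemize}
\end{theorem}

Parts (ii) and (iii) are counting arguments, and the substance of the theorem is in part (i). For a fixed $U$ the criterion $\|f_A(U)\|^2$ has mean $K(p-1)$. The theorem thus says that the criterion can be reduced to zero below the threshold, and only by a bounded factor when $K/p$ stays above it.

The existence of a hollowizing matrix depends only on the span of $A_1,\dots,A_K$, which is uniformly distributed. Moreover, $f_A(U)=0$ means that this span is orthogonal to $U\cD U^*$. Passing to orthogonal complements gives the following reformulation.

\begin{corollary}
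Let $\mathcal V$ be a uniformly distributed subspace of $\cH$ with codimension $K$. The probability that $\mathcal V$ contains a jointly diagonalizable subspace of the largest possible dimension $p-1$ tends to one if $K\le\frac\beta2(p-p^{11/12})$, and it is zero if $K>\beta p/2$.
\end{corollary}

\subsection{The planted model}\label{planted}

Let $P_U$ be the orthogonal projection of $\cH$ onto $U\cD U^*$, and put
\[
\Sigma_U=(1+a)(I-P_U)+\eta P_U,\qquad a=\frac2{\beta p},\quad\eta=\frac1{p^2}.
\]
In the planted model we first draw $U$ from the Haar measure of $\mathbb G$. Given $U$, the matrices $A_1,\dots,A_K$ are independent and $N(0,\Sigma_U)$ in $\cH$. They are then nearly hollow in the basis $U$. Write $\nu$ for the marginal distribution of $A$ and $L=d\nu/d\gamma$. The factor $1+a$ compensates for the variance removed from the diagonal. Without it the two models would differ already in the norms $\|A_k\|$, and our bound for the second moment of $L$ would be of order $e^{Cp}$.

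\begin{theorem}\label{second}
Under (A2), and for large $p$,
\[
E_\gamma L^2\le\exp(Cp^{13/20}).
\]
\end{theorem}

As the exponent is of smaller order than $p$, a tuple from $\gamma$ is with high probability within distance $o(\sqrt p)$ of a typical planted tuple. The rate in Theorem~\ref{second} is good enough for Lemmas~\ref{newton} and~\ref{jacobian} to apply, and this gives Theorem~\ref{main}(i).

\section{An example: local discrimination of quantum states}\label{example}

Let $\psi_1,\dots,\psi_d$ be orthonormal vectors in $\mathbb C^p\otimes\mathbb C^n$, $d\ge2$, and write them as $p\times n$ matrices $\Psi_1,\dots,\Psi_d$. Suppose that the first party measures in an orthonormal basis $u_1,\dots,u_p$ and reports the outcome $j$. The second party can then identify the state without error exactly when the vectors $u_j^*\Psi_1,\dots,u_j^*\Psi_d$ are pairwise orthogonal. The protocol therefore succeeds if and only if
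\begin{equation}\label{locc}
u_j^*\Psi_k\Psi_l^*u_j=0\qquad\mbox{for all }j\mbox{ and all }k<l.
\end{equation}
For $d=2$ such a basis always exists \citep{WSHV}. Let $\pi(p,n,d)$ be the probability that it exists when the frame $(\psi_1,\dots,\psi_d)$ is uniformly distributed.

\begin{corollary}
If $d(d-1)\le p-p^{11/12}$ and $p$ is large, then
\[
\liminf_{n\to\infty}\pi(p,n,d)\ge1-\exp(-cp^{2/3}).
\]
If $d(d-1)>p$, then $\lim_{n\to\infty}\pi(p,n,d)=0$.
\end{corollary}

\begin{proof}
Let $G_1,\dots,G_d$ be independent standard complex Gaussian $p\times n$ matrices, and let $W_{kl}=\tr(G_kG_l^*)$. We may take $\Psi_k=\sum_l(W^{-1/2})_{kl}G_l$. Put $Z_{kl}=n^{-1/2}(G_kG_l^*-n\delta_{kl}I)$. Expanding $W^{-1/2}$ around $(np)^{-1/2}I$ gives, for $k<l$,
\[
p\sqrt n\,\Psi_k\Psi_l^*=Z_{kl}-p^{-1}\tr(Z_{kl})I+o_P(1).
\]
By the central limit theorem the $Z_{kl}$, $k<l$, converge to independent standard complex Gaussian matrices. After a common rescaling, the Hermitian real and imaginary parts of the matrices $\Psi_k\Psi_l^*$ thus converge in distribution to a tuple satisfying (A1), with $\beta=2$ and $K=d(d-1)$. Condition (\ref{locc}) says that these parts have a hollowizing matrix. Now apply Theorem~\ref{main} and the portmanteau theorem to the open and closed sets of Section~\ref{equations}.
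\end{proof}

When the second system is large, this protocol can hence distinguish about $\sqrt p$ random states, and no more.

\section{Concluding remarks}\label{conclusion}

In the worst case only one real symmetric matrix, or two Hermitian matrices, can be made hollow. We have shown that for Gaussian matrices the corresponding numbers are $p/2+o(p)$ and $p+o(p)$.

Our results do not decide what happens when $K$ is within $\beta p^{11/12}/2$ of $\beta p/2$ from below. The exponent $11/12$ comes from the proof and we do not expect it to be optimal. The proof also gives no algorithm, as the starting point of the Newton iteration is found by a nonconstructive argument. It would be of interest to know whether a hollowizing matrix can be computed in polynomial time up to the threshold, and whether the threshold is the same for non-Gaussian Wigner matrices.

\section*{Appendix}

Besides elementary net arguments, we use the following known results.
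\begin{itemize}
\item[(R1)] (Gaussian concentration; see \citealp{Ledoux}.) If $\mathcal A$ is a closed set with $\gamma(\mathcal A)>0$, then the distance from $A\sim\gamma$ to $\mathcal A$ exceeds $\{2\log(1/\gamma(\mathcal A))\}^{1/2}+t$ with probability at most $e^{-t^2/2}$.
\item[(R2)] \citep[Theorem 5.17]{Meckes} If $O$ is Haar distributed on $\mathbb G$ and $F$ is $\ell$-Lipschitz in the Frobenius norm, then
\[
P(F(O)\ge EF(O)+t)\le\exp\{-(p-2)t^2/(24\ell^2)\}.
\]
\item[(R3)] \citep[Theorem 2.10]{BBvH} Let $Z=Z_0+\sum_ig_iZ_i$, where the $Z_i$ are self-adjoint $n\times n$ matrices and the $g_i$ are independent $N(0,1)$. Let $Z_{\rm free}=Z_0\otimes1+\sum_iZ_i\otimes s_i$, where the $s_i$ are free standard semicircular elements. Put $\sigma^2=\|\sum_{i\ge1}Z_i^2\|_\op$, and let $v^2$ be the operator norm of the covariance matrix of the elements of $Z$. With probability at least $1-e^{-t^2}$, every eigenvalue of $Z$ is within
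\[
C\{(v\sigma)^{1/2}(\log n)^{3/4}+vt\}
\]
of the spectrum of $Z_{\rm free}$. (Their parameter $\sigma_*$ is at most $v$.)
\end{itemize}

We also need a bound for $\|A\|_\vee$. Suppose that $A$ is centered Gaussian with covariance at most $2I$. The norm $\|A\|_\vee$ is the supremum of the trilinear form $\sum_kx_k{\rm Re}\,u^*A_kv$ over three unit spheres, and each value of the form has variance at most $2$. The supremum is at most twice the maximum over $1/6$-nets, which have at most $13^{K+4p}$ triples of points. Therefore
\begin{equation}\label{vee}
P\big(\|A\|_\vee>C\sqrt{p+K}\big)\le e^{-p}.
\end{equation}

\bigskip
\noindent{\bf Proof of Lemma~\ref{newton}}

\medskip\noindent
We may assume that $U=I$. For matrices $X,Y$ with columns $x_j,y_j$, write $b(X,Y)=({\rm Re}\,x_j^*A_ky_j)_{j,k}$. Then $b$ is symmetric and real bilinear, and
\begin{equation}\label{bilinear}
\|b(X,Y)\|\le\|A\|_\vee\|X\|_\op\|Y\|.
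\end{equation}
Put $F(\Omega)=f_A(e^\Omega)=b(e^\Omega,e^\Omega)$ for $\Omega\in\mathcal S$. Its derivative is
\[
F'(\Omega)\Xi=2b(e^\Omega,\tilde\Xi),\qquad\tilde\Xi=\int_0^1e^{t\Omega}\,\Xi\,e^{(1-t)\Omega}dt.
\]
Here $\|\tilde\Xi\|\le\|\Xi\|$, $\|\tilde\Xi-\Xi\|\le\|\Omega\|\|\Xi\|$ and $\|e^\Omega-I\|_\op\le\|\Omega\|$. Hence
\[
\|F'(\Omega)-J_A\|_\op\le4\|A\|_\vee\|\Omega\|.
\]
Let $J^+$ be the Moore--Penrose inverse of $J_A$. It is a right inverse with norm at most $1/s$. Consider the map $T(\Omega)=\Omega-J^+F(\Omega)$ on the ball of radius $r=s/(8\|A\|_\vee)$ in the range of $J^+$. Its derivative there is $-J^+(F'(\Omega)-J_A)$, with norm at most $1/2$, and $\|T(0)\|\le r/2$. So $T$ has a fixed point $\Omega$, and $F(\Omega)=0$.

Finally, $\|F'(\Omega)-J_A\|_\op\le s/2$, so that $F'(\Omega)$ is onto. The derivative of $f_A$ at $V=e^\Omega$ is then onto as well. Diagonal skew-adjoint directions do not change $f_A$, and hence $s(V^*AV)>0$. \qed

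\bigskip
\noindent{\bf Proof of Lemma~\ref{jacobian}}

\medskip\noindent
Identify $D\in\cD^K$ with vectors $y_1,\dots,y_p\in\mathbb R^K$ that sum to zero, where $y_j=((D_k)_{jj})_k$. Index the orthonormal coordinates of $\mathcal S$ by $e$, with $\beta$ indices for each pair $i<j$. In these coordinates $X=J_A^*$ is given by
\[
(Xy)_e=g_e'(y_j-y_i),
\]
where the $g_e$ are independent $N(0,I_K)$. Write $X=\sum_{e,k}g_{ek}X_{ek}$. The matrices $X_{ek}$ are mutually orthogonal, and $\|X_{ek}\|^2=2$. As $\sum_{i<j}\|y_i-y_j\|^2=p\sum_j\|y_j\|^2$, we have
\[
\sum_{e,k}X_{ek}'X_{ek}=\beta pI\qquad\mbox{and}\qquad\sum_{e,k}X_{ek}X_{ek}'=2KI.
\]
Realize the semicircular elements as $l_{ek}+l_{ek}^*$, where the $l_{ek}$ are isometries with mutually orthogonal ranges. Then $X_{\rm free}=Y_1+Y_2$, where $Y_1=\sum X_{ek}\otimes l_{ek}$ and $Y_2=\sum X_{ek}\otimes l_{ek}^*$ satisfy $Y_1^*Y_1=\beta pI$ and $Y_2Y_2^*=2KI$. It follows that
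\[
X_{\rm free}^*X_{\rm free}\ge s_0^2I,\qquad s_0=\sqrt{\beta p}-\sqrt{2K}\ge\epsilon\sqrt p/2.
\]

We apply (R3) to
\[
Z=\begin{pmatrix}\sqrt p\,I&X'\\X&0\end{pmatrix},
\]
for which $\sigma^2=\beta p$, $v=2$ and $n\le2p^2$. By taking a Schur complement, a number $x>0$ is in the spectrum of $Z$ if and only if $x(x-\sqrt p)$ is in the spectrum of $X'X$. The same is true in the free model. Thus $Z_{\rm free}$ has no spectrum in $(0,x_0)$, where $x_0>\sqrt p$ solves $x_0(x_0-\sqrt p)=s_0^2$. As $x_0\le3\sqrt p$, we have $x_0-\sqrt p\ge\epsilon^2\sqrt p/12$.

Let $x\ge\sqrt p$ solve $x(x-\sqrt p)=s(A)^2$, so that $x$ is an eigenvalue of $Z$. With $t=p^{1/4}$, (R3) gives $x\ge x_0-Cp^{1/4}\log p$ with probability at least $1-\exp(-\sqrt p)$. Since $\epsilon^2\sqrt p=p^{1/3}$, this implies that $x-\sqrt p\ge\epsilon^2\sqrt p/16$ for large $p$. Then $s(A)^2\ge\epsilon^2p/16$. \qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{second}}

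\medskip\noindent
Throughout the proof $p$ is large, and
\[
\theta=p^{-9/10},\qquad\tau=p^{-7/20},\qquad\lambda=(1-\epsilon/2)\beta p/2.
\]

\medskip
\noindent{\it Step 1: Reduction to a determinant.}
Let $U$ and $V$ be independent and Haar distributed. As $\Sigma_U<2I$, Gaussian integration gives
\[
E_\gamma L^2=E\det\{I-(\Sigma_U-I)(\Sigma_V-I)\}^{-K/2}.
\]
Write $O=U^*V$, which is again Haar distributed, and put
\[
B=(|O_{ij}|^2),\qquad M=B'B.
\]
Both matrices are doubly stochastic. For real vectors $x$ and $y$, the inner product of $U\diag(x)U^*$ and $V\diag(y)V^*$ is $x'By$. The squared cosines $c_1^2,\dots,c_m^2$ of the principal angles between $U\cD U^*$ and $V\cD V^*$ are therefore the eigenvalues of $M$ on the orthogonal complement of the constant vector $\mathbf 1$.

Let $h=1-\eta$. The operator $\Sigma_U-I$ equals $-h$ on the range of $P_U$ and $a$ on its kernel. Decompose $\cH$ into $m$ planes corresponding to the principal angles, and a space of dimension $q-m$ on which both projections vanish. The determinant above is then
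\[
(1-a^2)^{q-m}\prod_{i=1}^m\{(1+ah)^2-(a+h)^2c_i^2\}.
\]
Define $\kappa$ by $1+\kappa=(1+ah)^2/(a+h)^2$. Since $(1+ah)-(a+h)=(1-a)\eta$, we have $p^{-2}\le\kappa\le3p^{-2}$. Also
\[
(q-m)\log(1-a^2)=-\frac2\beta+O(p^{-1}),\qquad 2m\log(1+ah)=\frac4\beta+O(p^{-1}).
\]
Consequently
\begin{equation}\label{reduction}
E_\gamma L^2\le Ce^{-K/\beta}\,Ee^{K\Phi/2},
\end{equation}
where
\[
\Phi=-\sum_{i=1}^m\log(1+\kappa-c_i^2)=\log\kappa-\log\det\{(1+\kappa)I-M\}.
\]

\medskip
\noindent{\it Step 2: The large elements of a column.}
For a unit vector $v$, let $w_1\ge\dots\ge w_p$ be its ordered squared moduli. Put $w_{p+1}=0$ and $r_t=\sum_{i>t}w_i$. Let $t(v)$ be the smallest $t\ge0$ for which
\[
w_{t+1}\le\theta(r_t+\kappa),
\]
and let $r(v)=r_{t(v)}$. For $t<t(v)$ we have both $r_{t+1}\le(1-\theta)r_t$ and $r_{t+1}+\kappa\le(1-\theta)(r_t+\kappa)$. Hence
\[
r(v)\le(1-\theta)^{t(v)}\qquad\mbox{and}\qquad t(v)\le t_0:=3\theta^{-1}\log p.
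\]
We claim that, if $v$ is uniformly distributed on the unit sphere, then
\begin{equation}\label{onecolumn}
E\,r(v)^{-\lambda}\le1+2/p.
\end{equation}

Let $1\le t\le t_0$ and $\zeta=\epsilon p/8$. The squared norm $\xi$ of $p-t$ fixed coordinates of $v$ has the ${\rm Beta}(x,y)$ distribution with $x=\beta(p-t)/2$ and $y=\beta t/2$. With $z=\lambda+\zeta$ we have $x-z\ge\epsilon p/8-t_0\ge2$. Thus
\[
E\xi^{-z}=\frac{\Gamma(x-z)}{\Gamma(x-z+y)}\cdot\frac{\Gamma(x+y)}{\Gamma(x)}\le(x+y)^y\le p^t.
\]
On the event $t(v)=t$ we have $r(v)^{-\lambda}\le e^{-\theta\zeta t}r(v)^{-z}$. Summing over the positions of the $t$ largest coordinates gives
\[
E\{r(v)^{-\lambda};\,t(v)=t\}\le(p^2e^{-\theta\zeta})^t\le p^{-t},
\]
because $\theta\zeta=p^{1/60}/8\ge3\log p$. As $r(v)=1$ when $t(v)=0$, (\ref{onecolumn}) follows.

\medskip
\noindent{\it Step 3: All columns together.}
Let $v_1,\dots,v_p$ be the columns of $O$. For nonnegative measurable functions $\phi_j$,
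\begin{equation}\label{BL}
E\prod_{j=1}^p\phi_j(v_j)\le\prod_{j=1}^p\{E\phi_j(v_j)^2\}^{1/2}.
\end{equation}
For $SO(p)$ this is due to \citet{BCLM}, who extended the spherical inequality of \citet{CLL}. We recall their argument, as it also covers $U(p)$.

We may assume that the $\phi_j$ are bounded above and away from zero. The Lie algebra of $\mathbb G$ has an orthonormal basis in which each element acts on at most two coordinates. Let $\partial_b$ be the corresponding left invariant vector fields, and let $\Delta=\sum_b\partial_b^2$. Write $e^{t\Delta}\phi_j^2=\exp(h_j)$. The operator $\Delta$ is bi-invariant, so that $h_j$ is a function of the $j$th column only. For each $b$, at most two of the derivatives $\partial_bh_j$ are therefore nonzero. With $Q=\exp(\frac12\sum_jh_j)$, integration by parts gives
\[
\frac d{dt}EQ=\frac12\sum_bE\Big[Q\Big\{\sum_j(\partial_bh_j)^2-\frac12\Big(\sum_j\partial_bh_j\Big)^2\Big\}\Big]\ge0.
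\]
Letting $t\to0$ and $t\to\infty$ proves (\ref{BL}).

From now on write $r_j=r(v_j)$ and $H=-\sum_j\log r_j$. Then (\ref{onecolumn}) and (\ref{BL}) yield
\begin{equation}\label{Hmoment}
Ee^{\lambda H/2}\le(1+2/p)^{p/2}\le e.
\end{equation}

\medskip
\noindent{\it Step 4: A bound that holds for every $O$.}
Write $B=S+R$, where column $j$ of $S$ contains the $t(v_j)$ largest elements of column $j$ of $B$, and zeros elsewhere. The column sums of $S$ are $z_j=1-r_j$, and $\sum_jz_j\le H$. Put
\[
N=M-S'S=R'B+S'R.
\]
This is a symmetric matrix with nonnegative elements. Let $d_j$ be its $j$th row sum. The $j$th row sum of $S'S$ is at most $z_j$, and hence $r_j\le d_j\le1$. Write $\Lambda=\diag(\ell_1,\dots,\ell_p)$ with $\ell_j=d_j+\kappa$. By the definition of $t(v_j)$,
\begin{equation}\label{entries}
R_{ij}\le\theta\ell_j,\qquad N_{ij}\le\theta(\ell_i+\ell_j),\qquad N_{jj}=\sum_iR_{ij}^2\le\theta\ell_j.
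\end{equation}

The matrix $I-M$ is the sum of the graph Laplacians of $S'S$ and $N$, both of which are positive semidefinite. Therefore $(1+\kappa)I-M\ge\Lambda-N$. Let $\alpha_1\ge\dots\ge\alpha_p$ be the eigenvalues of
\[
W=\Lambda^{-1/2}N\Lambda^{-1/2}.
\]
As $N\le\diag(d_1,\dots,d_p)$, we have $\alpha_1\le1/(1+\kappa)$, so that $\log\kappa-\log(1-\alpha_1)\le\kappa$. For all $x\le1/(1+\kappa)$ we have $-\log(1-x)\le x+12x^2\log p$. Since $-\log\det\Lambda\le H$, we obtain
\begin{equation}\label{spectral}
\Phi\le H+\kappa+\sum_{i\ge2}\alpha_i+12\log p\sum_{i\ge2}\alpha_i^2.
\end{equation}
By (\ref{entries}),
\begin{equation}\label{Wentries}
W_{jj}\le\theta\qquad\mbox{and}\qquad W_{ij}^2\le\theta N_{ij}(\ell_i^{-1}+\ell_j^{-1}).
\end{equation}
Thus $\tr W\le\theta p$ and $\tr W^2\le2\theta p$. As $\alpha_1\ge0$, this gives
\begin{equation}\label{crude}
\Phi\le H+C\theta p\log p.
\end{equation}

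\medskip
\noindent{\it Step 5: A sharper bound on a likely event.}
Let $\tilde B_{ij}=\min(B_{ij},2\theta)$, so that $R_{ij}\le\tilde B_{ij}$. Consider the event
\[
\mathcal G=\big\{\|\tilde B\|\le(1+2/\beta)^{1/2}+\tau,\quad\|\tilde B-E\tilde B\|_\op\le\tau\big\}.
\]
The map $O\mapsto\tilde B$ is $(8\theta)^{1/2}$-Lipschitz in the Frobenius norm. Also
\[
E\|\tilde B\|^2\le p^2E|O_{11}|^4=(1+2/\beta)\frac p{p+2/\beta}\le1+2/\beta.
\]
Apply (R2) to $\|\tilde B\|$, and to $x'\tilde By$ for $x$ and $y$ in a $1/4$-net of the unit sphere with at most $9^p$ points. Since $\tau^2/\theta=p^{1/5}$, we get
\begin{equation}\label{bad}
P(\mathcal G^c)\le\exp(-cp^{6/5}).
\end{equation}
We claim that, on $\mathcal G$,
\begin{equation}\label{fine}
\Phi\le2/\beta+C\tau+(1+C\theta\log p)H.
\end{equation}

Write $z=\sum_jz_j\le H$. If $z>p/2$, then (\ref{fine}) follows from (\ref{crude}). So assume that $z\le p/2$. Then $\sum_jd_j\ge p/2$, and the test vector $\Lambda^{1/2}\mathbf 1$ shows that
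\[
\alpha_1\ge\frac{\sum_jd_j}{\sum_jd_j+\kappa p}\ge1-2\kappa.
\]
Next, $\ell_j^{-1}\le1+z_j\ell_j^{-1}$, and hence
\[
\tr W\le\|R\|^2+\sum_jz_jW_{jj}\le1+2/\beta+5\tau+\theta z.
\]
In the same way $1-\ell_i\ell_j\le z_i+z_j$, and (\ref{Wentries}) gives
\[
\tr W^2\le\|N\|^2+2\sum_{i,j}z_iW_{ij}^2\le\|N\|^2+2\theta z+2\theta\sum_{i,j}z_iN_{ij}\ell_j^{-1}.
\]
In the last sum, the indices $j$ with $\ell_j\ge1/2$ contribute at most $2z$. Each other index contributes at most $1<2z_j$. Therefore
\[
\tr W^2\le\|N\|^2+10\theta z.
\]
To bound $\|N\|$, write $N=R'R+Y$ with $Y=S'R+R'S$. The elements of $Y$ are nonnegative and their sum is at most $2z$. Using (\ref{entries}),
\[
\|N\|^2\le\|R'R\|^2+2\max_{i,j}N_{ij}\sum_{i,j}Y_{ij}\le\|\tilde B'\tilde B\|^2+9\theta z.
\]
The matrix $\tilde B$ is doubly substochastic, so that its largest singular value is at most one. All elements of $E\tilde B$ are equal, and so on $\mathcal G$ the other singular values of $\tilde B$ are at most $\tau$. Hence $\|\tilde B'\tilde B\|^2\le1+\tau^2\|\tilde B\|^2\le1+4\tau^2$. Altogether,
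\[
\sum_{i\ge2}\alpha_i\le2/\beta+5\tau+2\kappa+\theta H,\qquad
\sum_{i\ge2}\alpha_i^2\le4\tau^2+4\kappa+19\theta H.
\]
Inserting these into (\ref{spectral}) proves (\ref{fine}).

\medskip
\noindent{\it Step 6: Conclusion.}
By (A2), $K\le(1-\epsilon/2)\lambda$. As $\theta\log p=o(\epsilon)$, we have $(1+C\theta\log p)K\le\lambda$. Then (\ref{fine}) and (\ref{Hmoment}) give
\[
E(e^{K\Phi/2};\mathcal G)\le\exp(K/\beta+C\tau p).
\]
On the complement we use (\ref{crude}), H\"older's inequality, (\ref{Hmoment}) and (\ref{bad}):
\begin{align*}
E(e^{K\Phi/2};\mathcal G^c)
&\le\exp(C\theta p^2\log p)\,(Ee^{\lambda H/2})^{K/\lambda}\,P(\mathcal G^c)^{\epsilon/2}\\
&\le\exp\big(Cp^{66/60}\log p-cp^{67/60}\big)\le1.
\end{align*}
Since $\tau p=p^{13/20}$, the theorem follows from (\ref{reduction}). \qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{main}}

\medskip\noindent
(i) The condition on $K$ is (A2). Let $\mathcal A$ be the set of tuples $A^0\in\cH^K$ such that $\|A^0\|_\vee\le C_0\sqrt p$ and, for some $U\in\mathbb G$,
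\[
\|f_{A^0}(U)\|\le4\qquad\mbox{and}\qquad s(U^*A^0U)\ge\epsilon\sqrt p/4.
\]
This set is closed. In the planted model, take for $U$ the planted matrix. Then $E\|f_{A^0}(U)\|^2=\eta K(p-1)\le1$. The off-diagonal part of $U^*A^0U$ is distributed as $(1+a)^{1/2}$ times that of a tuple satisfying (A1). By Markov's inequality, Lemma~\ref{jacobian} and (\ref{vee}), we have $\nu(\mathcal A)\ge1/2$ for a suitable absolute constant $C_0$. The Cauchy--Schwarz inequality and Theorem~\ref{second} then give
\[
\gamma(\mathcal A)\ge\frac{\nu(\mathcal A)^2}{E_\gamma L^2}\ge\exp(-Cp^{13/20}).
\]
Put $\rho=c_1\epsilon^2\sqrt p=c_1p^{1/3}$, where $c_1>0$ is a small absolute constant. As $13/40<1/3$, (R1) shows that, with probability at least $1-\exp(-cp^{2/3})$, there is an $A^0\in\mathcal A$ with $\|A-A^0\|\le\rho$.

Let $U$ be the matrix associated with this $A^0$. The maps $f_A$ and $J_A$ are linear in $A$, and $\|J_A\|_\op\le2\|A\|_\vee\le2\|A\|$ by (\ref{bilinear}). For large $p$ we therefore have
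\[
\|f_A(U)\|\le2\rho,\qquad\|A\|_\vee\le2C_0\sqrt p,\qquad s(U^*AU)\ge\epsilon\sqrt p/4-2\rho\ge\epsilon\sqrt p/8.
\]
If $c_1\le1/(4096C_0)$, the assumptions of Lemma~\ref{newton} hold with $s=\epsilon\sqrt p/8$. Hence $A$ has a regular hollowizing matrix.

\medskip\noindent
(ii) The ordered decompositions of $\mathbb R^p$ or $\mathbb C^p$ into $p$ orthogonal lines form a manifold of real dimension $q$. For each decomposition, the tuples that are hollow with respect to it form a vector space of dimension $Kq$. The tuples having a hollowizing matrix are thus the image, under a smooth map, of a manifold of dimension $q+Kq$. If $K>\beta p/2$, then $q<K(p-1)$, so that $q+Kq<K(q+m)=\dim\cH^K$. The image then has Lebesgue measure zero.

\medskip\noindent
(iii) Put $n=K(p-1)$. For $p\ge p_\delta$ we have $\dim\mathbb G\le q+p\le n/(1+\delta/2)$. By (\ref{vee}) and (\ref{bilinear}), with probability at least $1-e^{-p}$,
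\[
\|f_A(U)-f_A(V)\|\le2\|A\|_\vee\|U-V\|\le C\sqrt n\,\|U-V\|_\op
\]
for all $U,V\in\mathbb G$. The exponential map is $1$-Lipschitz in the operator norm, and it maps the ball of radius $\pi$ in the Lie algebra onto $\mathbb G$. For $0<\rho<1$, the group therefore has a $\rho$-net in this norm with at most $(C/\rho)^{\dim\mathbb G}$ points.

If $\|f_A(U)\|\le\rho\sqrt n$ for some $U$, then on the above event $\|f_A(V)\|\le C\rho\sqrt n$ for some $V$ in the net. For a fixed $V$, $\|f_A(V)\|^2$ has the $\chi^2_n$ distribution, and $P(\chi_n^2\le x^2n)\le(\sqrt e\,x)^n$. The probability that such a $V$ exists is thus at most
\[
(C/\rho)^{n/(1+\delta/2)}(C\rho)^n.
\]
This is at most $e^{-n}\le e^{-p}$ when $\rho$ is small enough, depending only on $\delta$. We may then take $c_\delta=\rho^2$. \qed

\end{document}
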